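\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\title{Branches of spatially-periodic canards\\ from singular Turing bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two-component reaction-diffusion systems in which the activator has diffusivity $\delta^2\ll1$ and its nullcline has a non-degenerate fold. Jencks, Kaper and Vo recently asserted that such systems have spatially-periodic canards for every value $\lambda\ge0$ of the unfolding parameter, and that these belong to the Turing families. We prove a stronger statement near the Turing point and examine what survives away from it. For every integer $N$ between $C(1+\lambda/\delta)$ and $c/\delta$, a connected branch of solutions with $N$ spikes per period leads from the $N$-fold cover of a Turing pattern to a maximal canard. For any fixed $\lambda>0$ at which the singular canards close into a loop, there are at least $c\delta^{-2}$ distinct periodic canards. There are also periodic solutions that cross the folded saddle from the saddle sheet to the center sheet and back. This covers the whole folded saddle range of the Brusselator and Gierer-Meinhardt models. A polynomial example shows that, without a global condition, both the existence of periodic canards and their connection to the Turing point fail for $\lambda$ of order one.
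\end{abstract}

\section{Introduction}

At a Turing bifurcation \cite{T}, a homogeneous state of a reaction-diffusion system gives rise to small, nearly sinusoidal steady patterns. When the activator diffuses much more slowly than the inhibitor, the bifurcation takes place close to a fold of the activator nullcline, and the ODEs for steady states have a folded singularity there. Vo, Doelman and Kaper \cite{VDK} discovered this in the van der Pol PDE, and they computed periodic patterns that follow the canards of the folded singularity. Similar patterns were then found in the Brusselator \cite{JDKV}.

Jencks, Kaper and Vo \cite{JKV} formulated the problem for general kinetics. Their Theorem~1.2 states that, for small diffusivity and each $\lambda\ge0$, there are spatially-periodic canards, and that they are members of the families created in the Turing bifurcation. Two points are left unsettled by the proof. First, the orbits constructed in \cite[Section 7]{JKV} stay within $\mathcal O(\delta^{2/5})$ of the fold while $\lambda>0$ is fixed. Along such an orbit $v_{xx}\approx-\lambda/2$ never vanishes, so it cannot be periodic. Second, no argument is given for the link with the Turing point. In this article, we construct periodic canards by a different mechanism, count them, and establish the link for small $\lambda$.

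We study
\begin{equation}\label{pde}
\partial_tu=\delta^2\partial_x^2u+f(u,v;\lambda),\qquad
\partial_tv=\partial_x^2v+g(u,v;\lambda),\qquad x\in\R,
\end{equation}
with $f,g$ of class $C^\infty$, under the following standing assumption.

\begin{hypothesis}\label{hyp}
For each $\lambda$, $f=-v-u^2+\mathcal O(|uv|+v^2+|u|^3)$ and $g(0,0;\lambda)=\lambda/2$. Moreover, $a:=g_u(0,0;0)>0$.
\end{hypothesis}

An affine change of variables puts any system with a non-degenerate fold into this form \cite[Proposition 1.1]{JKV}. The condition $a>0$, which is $\alpha_3<0$ in \cite{JKV}, is the sign condition for a Turing bifurcation. One may use $\lambda$ as the parameter when the equilibrium crosses the fold with non-zero speed. With $w=-v$, $F(u,w)=-f(u,-w;\lambda)$ and $G(u,w)=g(u,-w;\lambda)$, steady states satisfy
\begin{equation}\label{ode}
\delta^2u''=F(u,w),\qquad w''=G(u,w).
\end{equation}

For small $w>0$, the layer problem $u_{yy}=F(u,w)$ has a saddle $u_s(w)\approx\sqrt w$ and a center $u_c(w)\approx-\sqrt w$. These form the saddle and center sheets of the critical manifold. The saddle has a homoclinic loop, which encloses an area $A_s(w)$ in the $(u,u_y)$ plane. For the closed orbit of area $A$ around the center, let $\tau(w,A)$ be the period and $\bar G(w,A)$ the time average of $G$. The folded singularity is the point $u=w=w'=0$. Its true and faux canards are the orbits of the reduced equations $w''=G(u_{s,c}(w),w)$ through $w=w'=0$.

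Let $\bar w$ be a height up to which the fold keeps its simple geometry, in the sense of Hypothesis~\ref{box} below. Every sufficiently small $\bar w$ qualifies.

\begin{definition}\label{cycle}
Let $0<w_0<\bar w$. Let $\hat w$ solve $w''=G(u_s(w),w)$ with $\hat w(0)=\hat w'(0)=0$ and $\hat w>0$ for $x>0$, up to the point $x_0$ where $\hat w=w_0$. Continue it as a $C^1$ solution of
\[
w''=\bar G(w,A_s(w_0)).
\]
The height $w_0$ is {\rm admissible} if this solution exists up to a first zero $\ell>x_0$ of $\hat w'$, and $\hat w''(\ell)<0$. Its even $2\ell$-periodic extension is the {\rm singular canard cycle} $\Gamma(w_0)$, and we set
\[
R(w_0)=\int_{x_0}^{\ell}\frac{2\,dx}{\tau(\hat w(x),A_s(w_0))}.
\]
\end{definition}

Thus $\Gamma(w_0)$ leaves the folded singularity along the faux canard, takes off into a burst of fast oscillations, and returns along the true canard. A sequence of solutions with $\delta\to0$ \emph{converges to $\Gamma(w_0)$ on $[0,T]$} if $T\to\ell$, $w\to\hat w$ in $C^1$, and the following holds locally uniformly away from $x_0$. For $x<x_0$, the point $(u,\delta u')$ tends to the saddle at height $\hat w(x)$. For $x>x_0$, its distance to the closed orbit of area $A_s(w_0)$ at that height tends to zero. The slow segment is that of the singular maximal canards in \cite[Definition 7.1]{JKV}, and we too call such periodic solutions \emph{maximal canards}. A \emph{spike} is a local minimum of $u$ at which $u<0$.

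Let $\mathcal P_\delta\subset\R^4$ be the set of $(\lambda,T,u(0),w(0))$, $T>0$, for which the solution of \eqref{ode} with $u'(0)=w'(0)=0$ is non-constant and has $u'(T)=w'(T)=0$. Such a solution is even and $2T$-periodic. Replacing $T$ by $NT$ gives its \emph{$N$-fold cover}. The \emph{Turing family} $\mathcal T_\delta$ is the connected component of $\mathcal P_\delta$ that contains the small patterns born at the Turing point with a maximum of $u$ at $x=0$.

The first main result holds uniformly down to $\lambda=0$.

\begin{theorem}\label{thm1}
There are $c,C>0$ such that, for all $\delta>0$, $\lambda\ge0$ and integers $N$ with
\begin{equation}\label{range}
C\Big(1+\frac\lambda\delta\Big)\le N\le\frac c\delta,
\end{equation}
there is a compact connected set $\mathcal C_N\subset\mathcal P_\delta$, at this value of $\lambda$, with the following properties.
\begin{enumerate}[(i)]
\item $\mathcal C_N$ contains the $N$-fold cover of a member of $\mathcal T_\delta$. Each member that is not such a cover has minimal period $2T$ and exactly $N$ spikes per period. On $\mathcal C_N$, $\max|u|$ is comparable to $N\delta$.
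\item $\mathcal C_N$ contains a solution with $w(0)=0$ and $0<u(0)\le C(\delta+\delta^{2/3}\lambda^{1/3})$.
\item The solutions in (ii) are maximal canards. If $\delta\to0$, $\lambda\to\bar\lambda$ and $N\delta\to\rho>0$, a subsequence converges on $[0,T]$ to a cycle $\Gamma(w_0)$ of the system at $\bar\lambda$, with $R(w_0)=\rho$. If instead $N\to\infty$, $N\delta\to0$ and $\lambda/(N\delta)\to0$, the same holds after the rescaling \eqref{scale} with $\eps=N\delta\sqrt a$, for a cycle of the model $F=U^2-W$, $G=U$ with $R=1$.
\end{enumerate}
\end{theorem}

For each small $\lambda\ge0$, this gives of order $1/\delta$ different branches that join Turing patterns to maximal canards. The two terms in (ii) are the blow-up scales of the folded saddle-node and the folded saddle in \cite{JKV}.

The second main result concerns arbitrary $\lambda>0$, where a global condition is needed. Put
\[
\Phi_c(w)=\int_0^wG(u_c(s),s)\,ds .
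\]
We say that the \emph{loop condition} holds if the branch of non-degenerate centers $u_c(w)<0$ extends to an interval $(0,w_c]$ such that $\Phi_c>0$ on $(0,w_c)$ and $\Phi_c(w_c)=0>\Phi_c'(w_c)$. This says that the true and faux canards meet in a regular loop on the center sheet. It is the configuration described in \cite[Proposition 3.1]{JKV}.

\begin{theorem}\label{thm2}
Fix $\lambda>0$.
\begin{enumerate}[(i)]
\item Let $J^+,J^-$ be compact intervals of admissible heights, such that $R$ takes different values at the two ends of each. Let $\eta>0$, and let $\delta$ be sufficiently small. Let $N^\pm$ be any integers such that $\delta N^\pm$ lies between the end values for $J^\pm$, at distance at least $\eta$ from both. Then \eqref{ode} has a periodic solution with
\[
w(0)=w'(0)=0,\qquad 0<u(0)\le C\delta^{2/3},
\]
which is even about points $T^+>0$ and $-T^-<0$, with $N^+$ spikes in $(0,2T^+)$ and $N^-$ spikes in $(-2T^-,0)$. If $\delta\to0$ and $\delta N^\pm\to\rho^\pm$, then along a subsequence $(u,w)(\pm x)$ converges on $[0,T^\pm]$ to a cycle $\Gamma(w_0^\pm)$, with $w_0^\pm\in J^\pm$ and $R(w_0^\pm)=\rho^\pm$.
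\item Under the loop condition, such intervals exist arbitrarily close to $0$. Hence, for all small $\delta$, there are at least $c\delta^{-2}$ periodic maximal canards, no two of which differ by a translation or a reflection.
\item Under the loop condition, there is also a family of periodic solutions, defined for all small $\delta$, that converges on $[-2T^-,0]$ to the whole loop on the center sheet, and that follows the saddle sheet for $x>0$ up to a height bounded away from zero. In each period, these solutions cross the folded saddle from the center sheet to the saddle sheet and back.
\end{enumerate}
\end{theorem}

The loop condition holds in the Brusselator and Gierer-Meinhardt models whenever $\lambda>0$, see Section~\ref{sec:ex}. The next result shows that it cannot be dropped from Theorem~\ref{thm2}, and that the connection in Theorem~\ref{thm1} cannot be extended to all $\lambda$. In particular, \cite[Theorem 1.2]{JKV} does not hold as stated.

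\begin{proposition}\label{counter}
Let $f=-v-u^2$ and $g=\frac12(u+\lambda)(1+u)$. Hypothesis~\ref{hyp} holds, and $(u,v)=(-\lambda,-\lambda^2)$ is an equilibrium for every $\lambda$.
\begin{enumerate}[(i)]
\item For $\lambda=1$ and any $\delta>0$, every periodic steady state is constant.
\item For $\frac12<\lambda<2$, no uniformly bounded sequence of steady states on $\R$ with $\delta\to0$ has $w(0)\to0$.
\item For $0<\lambda<\frac12$ and for $\lambda>2$, the loop condition holds. For $\lambda>2$, the resulting canards cannot be joined to the Turing point through non-constant periodic solutions.
\end{enumerate}
\end{proposition}

We do not decide whether the canards of Theorem~\ref{thm2} are connected to the Turing point in particular models when $\lambda$ is of order one. Nor do we treat temporal stability, or the patterns with very tall spikes simulated in \cite{JDKV,JKV}.

Several ingredients have a history. Averaging, adiabatic invariance and capture across a separatrix are classical, see \cite[Chapter 6]{AKN}. The closest precedent for our bursts is the work of Felmer, Mart\'inez and Tanaka \cite{FMT}, who used an adiabatic invariant to describe Gierer-Meinhardt steady states with a rapidly oscillating activator. Corner layers at a fold were studied in \cite{KWW,KS}, and subharmonic branching in reversible systems in \cite{Va}. The transition from Turing patterns to large fast-slow patterns in a three-component model was analyzed in \cite{BDHL}. Our contribution is a shooting argument that needs neither a first integral nor an inner solution at the fold. Exact monotonicity properties control the orbit up to its capture, and a continuous spike count then yields whole branches.

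Section~\ref{sec:turing} describes the Turing bifurcation and a rescaling. Section~\ref{sec:layer} treats the layer problem, the averaged flow and the primary patterns. Sections~\ref{sec:saddle} and~\ref{sec:burst} follow solutions along the saddle sheet and through the burst. The theorems are proven in Sections~\ref{sec:p1} and~\ref{sec:p2}. Section~\ref{sec:ex} contains the examples, and two computations are placed in the appendices.

\section{The Turing Bifurcation and the Rescaled Spatial ODE}\label{sec:turing}

\subsection{The neutral curve}\label{sec:neutral}

For small $|\lambda|$ there is a unique equilibrium near the origin, with $u=-\lambda/(2a)+\mathcal O(\lambda^2)$. There, $f_u=\lambda/a+\mathcal O(\lambda^2)$ and $\Delta:=f_ug_v-f_vg_u=a+\mathcal O(\lambda)$. A wavenumber $k$ is neutral when
\[
d(\lambda,k):=\delta^2k^4-(f_u+\delta^2g_v)k^2+\Delta=0 .
\]
Fix a small $\lambda_1>0$. For small $\delta$, the function $f_u+\delta^2g_v-2\delta\sqrt\Delta$ is increasing on $[-\lambda_1,\lambda_1]$. It vanishes at the Turing point $\lambda_T=2a^{3/2}\delta+\mathcal O(\delta^2)$. For $\lambda_T\le\lambda\le\lambda_1$, let $k_+(\lambda)$ be the larger root of $d$, which is the one with $\delta k^2\ge\sqrt\Delta$.

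Along this arc, $\partial_\lambda d<0$, $f_v\ne0$, and $d(\lambda,nk_+)\neq0$ for $n=0,2,3,\dots$. So the theorem on bifurcation from a simple eigenvalue \cite{CR} applies, with $k$ as an extra parameter. Near each point of the arc, the non-constant even $2\pi/k$-periodic solutions are parametrized smoothly by $k$ and by the first Fourier coefficient $r\ne0$ of $u$. The local pieces with $r>0$ overlap along the arc. Therefore, they all lie in $\mathcal T_\delta$.

\subsection{Rescaling}

For $\eps>0$, let
\begin{equation}\label{scale}
u=\eps U,\quad w=\eps^2W,\quad x=\sqrt{\eps/a}\,X,\quad \lambda=2a\eps\Lambda,\quad h=\delta\sqrt a/\eps .
\end{equation}
Then \eqref{ode} becomes
\begin{equation}\label{scaled}
h^2U''=U^2-W+\mathcal O(\eps),\qquad W''=\Lambda+U+\mathcal O(\eps).
\end{equation}
The right-hand sides are smooth in $(U,W,\Lambda,\eps)$ up to $\eps=0$, and the remainders vanish at $U=W=0$.

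\begin{remark}
For $h=1$ and $\eps=0$, the Turing point is at $\Lambda=1$ with wavenumber $1$. The expansion $U+\Lambda=-r\cos X-\frac29r^2\cos2X+\dots$ gives $\Lambda=1-r^2/9+\mathcal O(r^4)$. The coefficient of $r^2$ changes by $\mathcal O(\delta)$ when $\eps=\delta\sqrt a$. Thus, under Hypothesis~\ref{hyp}, the bifurcation is always subcritical for small $\delta$.
\end{remark}

\section{The Layer Problem, the Averaged Flow, and the Primary Patterns}\label{sec:layer}

\subsection{The geometry of the fold}\label{sec:geom}

We treat \eqref{ode}, with $h=\delta$, and \eqref{scaled} together by writing
\begin{equation}\label{sys}
h^2U''=F(U,W),\qquad W''=G(U,W).
\end{equation}

\begin{hypothesis}\label{box}
There are $b_-,b,\bar w,\kappa,c_0>0$ such that the following hold on $[-b_-,b]\times[0,\bar w]$.
\begin{enumerate}[(a)]
\item $F_W<0$, $F(0,0)=F_U(0,0)=0<F_{UU}(0,0)$, and $F(U,0)>0$ for $U\ne0$.
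\item For $W>0$, $F(\cdot,W)$ has exactly two zeros. They are simple, and $U_c(W)<0<\kappa W<U_s(W)<b$. The saddle $U_s(W)$ has a homoclinic loop in $\{-b_-<U\le U_s(W)\}$.
\item $G\ge c_0U$ on the wedge $\mathcal K=\{\kappa W\le U\le b,\ 0\le W\le\bar w\}$.
\end{enumerate}
\end{hypothesis}

For \eqref{ode} with fixed $\lambda>0$, or with small $\lambda\ge0$, this holds if $\bar w$ is small, $b=b_-=3\sqrt{\bar w}$ and $\kappa=1$.

We often argue along sequences with $h\to0$. We then assume that $(F,G)$ converges locally uniformly with all derivatives, and that Hypothesis~\ref{box} holds with the same constants for all terms and for the limit. The index of the sequence is suppressed, and $c,C$ denote positive constants independent of it. The function $U_s$ is strictly increasing, and on $\mathcal K$
\begin{equation}\label{bounds}
cU^2-CW\le F\le CU^2-cW,\qquad cU\le G\le G(0,0)+CU .
\end{equation}

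\subsection{The averaged flow}

Let $P=hU'$, $Q=W'$, $\Pi(U,W)=-\int_0^UF(s,W)\,ds$ and $E=\frac12P^2+\Pi$. Along solutions, $E'=Q\,\Pi_W$. Denoting the time average over a closed layer orbit by $\langle\cdot\rangle$, the averaged system is
\begin{equation}\label{av}
E'=Q\langle\Pi_W\rangle,\qquad W'=Q,\qquad Q'=\langle G\rangle .
\end{equation}
The enclosed area satisfies $A_E=\tau$ and $A_W=-\tau\langle\Pi_W\rangle$. Hence $A$ is constant along \eqref{av}, and $W''=\bar G(W,A)$. We also allow solutions that start on a homoclinic loop, with $A$ equal to its area.

A solution that starts with $Q\ge0$ is said to \emph{turn} if it moves through closed orbits with $Q>0$ up to a first zero $\ell$ of $Q$, and $Q'(\ell)<0$. Its \emph{count} is $R=\int(2/\tau)\,dX$, taken from the start to $\ell$.

\begin{lemma}\label{euler}
Consider a compact set of non-constant closed layer orbits, with $Q$ bounded. For small $h$, a solution that starts there at a zero of $U'$ has a next zero, which is simple, at distance $h(\tau/2+o(1))$. Between these zeros, $z=(E,W,Q)$ changes by
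\begin{equation}\label{step}
z\mapsto z+h\big(V(z)+o(1)\big),\qquad V=\frac\tau2\big(Q\langle\Pi_W\rangle,\,Q,\,\langle G\rangle\big).
\end{equation}
Here $V$ refers to the limit system, and the remainder tends to zero in $C^1$.
\end{lemma}

\begin{proof}
In the variable $y=X/h$, the system is a regular perturbation of the layer problem, and $z_y=h(Q\Pi_W,Q,G)$. Closed layer orbits cross $P=0$ transversely. So the increment of $z$, divided by $h$, depends smoothly on the data and on $(h,F,G)$. At $h=0$ it equals $V$, because the two halves of a closed orbit are mirror images.
\end{proof}

The map \eqref{step} is an Euler scheme for $\dot z=V(z)$ with step $h$. So, on compact sets of closed orbits, solutions of \eqref{sys} converge to solutions of \eqref{av}, and $h$ times the number of zeros of $U'$ converges to $\int(2/\tau)\,dX$.

\subsection{The model system}

Let $F=U^2-W$ and $G=U$. Closed orbits are labeled by $e=3E/(2W^{3/2})\in(-1,1)$. The center is $e=-1$ and the loop is $e=1$. By scaling, $\langle U\rangle=\sqrt W\,M(e)$ for a function $M$ with $M(\pm1)=\pm1$.

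\begin{proposition}\label{model}
\begin{enumerate}[(i)]
\item We have $M'>0$, and the zero $e_0$ of $M$ is positive. On the orbit $e=e_0$, $\max U=\beta\sqrt W$ with $0<\beta<1$. Also, $\tau_E>0$, including at the center.
\item The point $z_*$ with $e=e_0$, $W=H$, $Q=0$ is a zero of $V$. There is $\Omega=\Omega(H)>0$ such that the solution of $\dot\zeta=DV(z_*)\zeta$, $\zeta(0)=(1,0,0)$, has as its third component a positive multiple of $\sin\Omega t$.
\item An averaged solution that starts at $W=H$ turns if $e_0<e<1$ and $Q=0$, or if $e=1$ and $0\le Q\le(\frac43H^{3/2})^{1/2}$. There are constants $0<R_-\le R_+$ such that all these counts, and also $\pi/\Omega$, lie in $[R_-\sqrt H,R_+\sqrt H]$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:model}.

\subsection{The primary patterns}

\begin{proposition}\label{primary}
Let $I\subset(0,\infty)$ be a compact interval. For small $h,\eps>0$ and small $\Lambda\ge0$, there is a smooth function $\psi$ on $I$ with the following properties. The solution of \eqref{scaled} with $U(0)=\psi(W_1)$, $W(0)=W_1$ and $U'(0)=W'(0)=0$ has $W'=0$ at the first positive zero of $U'$. With this half-period, it belongs to $\mathcal T_\delta$. Moreover, $\psi(W_1)\to\beta\sqrt{W_1}$ uniformly as $(h,\eps,\Lambda)\to0$.
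\end{proposition}

\begin{proof}
Let $(U_e,\Lambda_e)\approx(-\sqrt{W_1},\sqrt{W_1})$ be such that $(U_e,W_1)$ is an equilibrium of \eqref{scaled} at $\Lambda=\Lambda_e$. With $y=X/h$, put
\[
U=U_e+sZ(y),\qquad W=W_1+h^2sY(y),\qquad \Lambda=\Lambda_e+s\mu,
\]
and impose $Z(0)=1$ and $Y(0)=Z_y(0)=Y_y(0)=0$. After division by $s$, the equations are smooth in all parameters, including at $s=0$. For $h=\eps=0$ they read
\[
Z_{yy}=-2\sqrt{W_1}\,Z+sZ^2,\qquad Y_{yy}=Z+\mu .
\]
Fix $\beta'\in(\beta,1)$ and let $0\le s\le(1+\beta')\sqrt{W_1}$. The first positive zero $y_1$ of $Z_y$ is simple, and $Y_y(y_1)=y_1(\langle Z\rangle+\mu)$. By the implicit function theorem, $Y_y(y_1)=0$ has a smooth solution $\mu(s,W_1,h,\eps)$ for small $h,\eps$. The corresponding value of $\Lambda$ is $-\sqrt{W_1}M(e)+o(1)$ in $C^1$, where $e$ labels the model orbit with maximum $s-\sqrt{W_1}$. The leading term has a simple zero at $s=(1+\beta)\sqrt{W_1}$. So each small $\Lambda$ is attained at a unique nearby $s$, and we set $\psi=U_e+s$.

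Now decrease $s$ to $0$, keeping $W_1,h,\eps$, and hence $\delta$, fixed. This gives a path in $\mathcal P_\delta$ with $\lambda=\mathcal O(\eps)$. At $s=0$, the pair $(Z_y,h^2Y_y)$ solves the linearization at the equilibrium and vanishes at $0$ and $y_1$, with $Z_y<0$ in between. Projecting onto $\sin(\pi y/y_1)$ shows that $k=\pi\sqrt\eps/(\delta y_1)$ is neutral. Since $\delta k^2$ is of order $1/h$, we have $k=k_+(\lambda)$. For small $s>0$, the solutions are close to the equilibrium and have $r>0$. By Section~\ref{sec:neutral}, the path lies in $\mathcal T_\delta$.
\end{proof}

\section{Passage Along the Saddle Sheet}\label{sec:saddle}

We solve \eqref{sys} with $(U,P,W,Q)(0)=(U_1,P_1,W_1,0)$, for two families of initial data:
\begin{itemize}
\item \emph{even data}: $P_1=0$ and $(U_1,W_1)\in\mathcal K$;
\item \emph{fold data}: $W_1=0$, $0\le U_1\le b$ and $P_1\in\R$. These are used only for a fixed pair $(F,G)$ with $G(0,0)>0$.
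\end{itemize}
Let $X_e=\inf\{X>0:(U,W)(X)\notin\mathcal K\}$. The \emph{exit height} is $H=W(X_e)$ if the exit point lies on the side $U=\kappa W$, and $H=\bar w$ otherwise. If the datum is the equilibrium $(0,0)$, which occurs when $G(0,0)=0$, we put $H=0$. For all other data, $W''>0$ and $W'>0$ on $(0,X_e]$, so $X_e<\infty$.

\subsection{Exact properties}

\begin{lemma}\label{cont}
On each family, $H$ is continuous, and $X_e$ is continuous except at the equilibrium.
\end{lemma}

\begin{proof}
On the side $U=\kappa W$, away from the equilibrium, we have $(U-\kappa W)''=F/h^2-\kappa G<0$. On $U=b$ we have $U''>0$. On $W=\bar w$ we have $W'>0$, or else $X=0$ and $W''>0$. So a solution does not touch these three sides for $0<X<X_e$. If it starts on one of them, it either leaves at once or enters transversely. Continuous dependence now gives the continuity of $X_e$ and $H$.

Suppose that $G(0,0)=0$, and that even data tend to the origin while $H\not\to0$. Then $X_e\to\infty$ along a subsequence. Divide the solutions by $|(U_1,W_1)|$. A further subsequence converges to a non-zero solution of
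\[
h^2U''=F_W(0,0)W,\qquad W''=G_U(0,0)U+G_W(0,0)W,
\]
with $U'(0)=0$ and $U\ge\kappa W\ge0$ on $[0,\infty)$. Then $U$ is concave and non-negative, hence constant. So $W\equiv0$. Since $G_U(0,0)\ge c_0$, also $U\equiv0$, which is a contradiction.
\end{proof}

Next, consider a zero of $U'$ in $(0,X_e]$. If $U>U_s(W)$ there, then $U''>0$. Otherwise, either $U''<0$, or $U''=0$ and $h^2U'''=F_WW'<0$. In both of these cases $U'$ becomes negative. It then stays negative up to $X_e$, because $U<U_s(W)$ persists and implies $U''<0$.

Hence the subset of $(0,X_e)$ on which $U'>0$ is an interval $(X_m,X_0)$. We put $X_m=X_0=0$ if it is empty. For even data, $X_m=0$, and $X_0>0$ exactly when $U_1>U_s(W_1)$, provided $X_e>0$. In the borderline case $U_1=U_s(W_1)$, this follows from $U''(0)=U'''(0)=0$ and $h^2U''''(0)=F_WG<0$.

\begin{lemma}\label{est}
\begin{enumerate}[(i)]
\item If $W_1=0$, $P_1\ge0$ and $H<\bar w$, then $U_1\le C\big(h+(h^2G(0,0))^{1/3}\big)$.
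\item For even data, $W\ge cX^4$ on $[0,X_0]$. For fold data, $W\ge cX^2$ on $[0,X_e]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $G_0=G(0,0)$ and $U_1>0$. While $U$ increases, \eqref{bounds} gives $W\le C(G_0+U)X^2$. The function $U^2/(G_0+U)$ is increasing. So $h^2U''\ge cU^2$ for $X\le X_1:=cU_1/\sqrt{G_0+U_1}$. On this interval $U$ keeps increasing and $F>0$, so the side $U=\kappa W$ is not reached. Since $H<\bar w$, the solution stays in $\mathcal K$ up to $X_1$. But the inequality $h^2U''\ge cU^2$ forces blow-up within a distance $Ch/\sqrt{U_1}$. Hence $X_1\le Ch/\sqrt{U_1}$, that is, $U_1^3\le Ch^2(G_0+U_1)$.

(ii) For fold data, $G\ge c$ on $\mathcal K$. For even data, let $Z=\int_0^XW$. On $[0,X_0]$ we have $0\le h^2U'=\int_0^XF$. Thus, by \eqref{bounds} and the monotonicity of $U$,
\[
Z\le C\int_0^XU^2\le CU\int_0^XU\le CZ'''Z''.
\]
It follows that $(Z'(Z'')^2)'\ge cZZ'$, so $(Z')^{1/2}Z''\ge cZ$. Multiplying by $Z'$ and integrating gives $Z'\ge cZ^{4/5}$. As $Z>0$ for $X>0$, we get $Z\ge cX^5$, and so $W\ge Z/X\ge cX^4$.
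\end{proof}

Part (ii) prevents the solution from lingering at the folded saddle-node when $\lambda=0$.

\subsection{The limit up to take-off}

\begin{proposition}\label{takeoff}
Let $h\to0$ as in Section~\ref{sec:geom}, with data from one of the two families such that $H\to\bar H\in(0,\bar w)$. Along a subsequence, $X_m\to0$, $X_0\to\bar X_0<\infty$, $X_e-X_0\to0$ and $W(X_0)\to\bar H$. At $X_0$ we have $U'=0$ and $U\le U_s(W)$. Moreover, one of the following holds.
\begin{enumerate}[(a)]
\item The data are even, $X_0=0$ and $U_1\le U_s(W_1)$.
\item $X_0>0$, and $U-U_s(W)\to0$ uniformly on $[X_m,X_0]$. On $[0,X_0]$, $W$ converges in $C^1$ to the solution of $W''=G(U_s(W),W)$, $W(0)=\lim W_1$, $W'(0)=0$, that is positive for $X>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $[0,X_e]$, $W''$ and $W'$ are bounded. Suppose that $U$ is monotone on subintervals which, after translation, converge to a non-degenerate interval. Along a subsequence, $W\to\hat W$ in $C^1$ and, by Helly's theorem, $U\to\hat U\ge0$ pointwise. Since $F=h^2U''\to0$ in distributions, $\hat U=U_s(\hat W)$ almost everywhere. By monotonicity the convergence is locally uniform in the interior, and $\hat W''=G(U_s(\hat W),\hat W)$.

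If $U$ is non-increasing on these intervals, then $\hat W$ is constant, because $\hat W$ and $U_s$ are non-decreasing. So $G(U_s(\hat W),\hat W)=0$, which forces $\hat W=0$ and $G(0,0)=0$. Apply this to $[\max(X_0,X_e-1),X_e]$, where $W(X_e)\to\bar H>0$. We find $X_e-X_0\to0$, and hence $W(X_0)\to\bar H$. For fold data, the same argument on $[0,\min(X_m,1)]$ gives $X_m\to0$. By Lemma~\ref{est}(ii), $X_0$ is bounded.

If $X_0=0$, then $W_1\to\bar H$. The data are therefore even, and (a) holds.

Let $X_0>0$. If $\bar X_0>0$, the first paragraph applies on $[X_m,X_0]$ and gives $\liminf U(X_0)\ge U_s(\bar H)$. If $\bar X_0=0$, the data are even, and the same bound follows from $U(X_0)\ge U_1>U_s(W_1)$. Since $U(X_e)\to\kappa\bar H<U_s(\bar H)$, we have $X_0<X_e$. Thus $U'(X_0)=0$ and $U(X_0)\le U_s(W(X_0))$. Also, $U(X_m)\ge U_s(W(X_m))$. These two endpoint inequalities and the monotonicity of $U$ make the convergence uniform on $[X_m,X_0]$. The limit of $W$ is positive for $X>0$ by Lemma~\ref{est}(ii). It is then determined by the first integral of the reduced equation.
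\end{proof}

\section{Capture and the Burst}\label{sec:burst}

Suppose that $X_e>0$ and $U'(X_e)<0$. Let $T_1<T_2<\cdots$ be the zeros of $U'$ beyond $X_e$, and let $Q_n=W'(T_n)$.

\begin{definition}
A datum is {\rm regular} if, for some $m\ge2$, the zeros $T_1,\dots,T_{m+1}$ exist and are simple, and
\begin{equation}\label{reg}
Q_1,\dots,Q_{m-1}>0\ge Q_m>Q_{m+1}.
\end{equation}
Its {\rm index} is $\nu=m-1+Q_{m-1}/(Q_{m-1}-Q_m)$.
\end{definition}

The index is the first zero of the piecewise linear interpolant of $(Q_n)_{n\ge1}$, and the interpolant changes sign there. By Lemma~\ref{cont} and the simplicity of the zeros, $\nu$ is continuous on any set of regular data in one family. If $\nu$ equals an integer $N$, then $U'=W'=0$ at $T_N$, so the solution is even about $T_N$.

\begin{proposition}\label{burst}
In Proposition~\ref{takeoff}, let $X_e>0$. Assume that $(E,W,Q)(X_0)$ converges, and that the averaged solution starting from the limit at $\bar X_0$ turns at $\ell$ with count $R$. If the limit is not on the homoclinic loop, assume also that $\langle G\rangle>0$ there. Then the data are eventually regular, $h\nu\to R$ and $T_m\to\ell$. On $[X_0,T_{m+1}]$, $(E,W,Q)$ converges uniformly to the averaged solution. The points $T_n$ with $n\le m$ odd are spikes, and those with $n$ even are maxima of $U$.
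\end{proposition}

\begin{proof}
We first assume that the limit lies on the loop, so that $U(X_0)\to U_s(\bar H)$.

\emph{Step 1: trapping.} Let $D=E-\Pi(U_s(W),W)$. Then
\begin{equation}\label{D}
D'=W'\int_U^{U_s(W)}F_W(s,W)\,ds .
\end{equation}
At $X_0$ we have $D\le0$ and $D\to0$, and $U<U_s(W)$ just after $X_0$. On $U=U_s(W)$ we have $D=\frac12P^2\ge0$. Hence, as long as $W'>0$ and $W\le\bar w$, $D$ is negative and decreasing, and $(U,P)$ stays inside the loop.

\emph{Step 2: $W$ keeps increasing.} Let $2\gamma=G(U_s(\bar H),\bar H)>0$ in the limit system. We claim that, for some $\sigma_0>0$, eventually
\begin{equation}\label{grow}
W'(X)>\gamma(X-X_0)\qquad\text{for }0<X-X_0\le\sigma_0 .
\end{equation}
The inequality holds just after $X_0$. If the claim is false, then along a subsequence it first fails at $X_0+\sigma$, with $\sigma\to0$. On $[X_0,X_0+\sigma]$, Step~1 applies, $W\to\bar H$ and $D\to0$. Since $W'(X_0)\ge0$, the mean of $G$ over this interval is at most $\gamma$.

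If $\sigma/h$ is bounded, then $(U,P)$ tends uniformly to the saddle. If $\sigma/h\to\infty$, any limit of the normalized occupation measures of $(U,P)$ is invariant under the layer flow and is supported on the closure of the loop. The only such probability measure is the point mass at the saddle. In either case the mean of $G$ tends to $2\gamma$. This contradiction proves \eqref{grow}.

\emph{Step 3: leaving the separatrix.} Decrease $\sigma_0$ so that $W<\bar w$ and the solution stays near the loop on $[X_0,X_0+\sigma_0]$. There,
\[
-D\le\Pi(U_s,W)-\Pi(U,W)\le C(U_s-U)^2,\qquad D'\le-cW'(U_s-U).
\]
Hence $(\sqrt{-D})'\ge cW'$. By \eqref{grow},
\[
\sqrt{-D}\ge c(X-X_0)^2 .
\]
So, for each $\sigma\in(0,\sigma_0)$, the solution lies in a fixed compact set of closed orbits on $[X_0+\sigma,X_0+\sigma_0]$.

The functions $(E,W,Q)$ are uniformly Lipschitz, so a subsequence converges on $[\bar X_0,\bar X_0+\sigma_0]$. By Lemma~\ref{euler}, the limit solves \eqref{av} for $X>\bar X_0$. Its area is constant, and equals $A_s(\bar H)$ by continuity. Since $Q>0$, the first integral of $W''=\bar G(W,A_s(\bar H))$ identifies the limit as the given averaged solution.

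The zeros of $U'$ in $(X_0,X_0+\sigma]$ are simple, and $Q_n>0$ at each of them. Consecutive zeros lie near opposite ends of the loop, and $|U'|\le C/h$. So there are at most $C\sigma/h+1$ of them. They do not affect the limit of $h\nu$, since we may let $\sigma\to0$.

\emph{Step 4: the turning point.} From here on, Lemma~\ref{euler} applies up to a point slightly beyond $\ell$. If the limit at $X_0$ is not on the loop, the lemma applies from the start. In that case $Q(X_0)=0$, and $Q_n$ increases with $n$ on a fixed initial $X$-interval, by \eqref{step} and $\langle G\rangle>0$.

In both cases, $Q_n>0$ until $T_n$ enters an arbitrarily small fixed neighborhood of $\ell$. In that neighborhood $\langle G\rangle<0$. So, by \eqref{step}, $Q_n$ decreases strictly there and changes sign. This proves \eqref{reg}, $T_m\to\ell$ and $h\nu\to R$. Finally, the $T_n$ are alternately left and right turning points of layer orbits, and $U<U_c(W)<0$ at the left ones.
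\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec:p1}

With the constants of Proposition~\ref{model}, let
\[
H_-=\frac1{4R_+^2},\quad H_+=\frac4{R_-^2},\quad \bar w=2H_+,\quad b=b_-=3\sqrt{\bar w},\quad\kappa=\frac\beta{2\sqrt{\bar w}} .
\]
Given $N$, use \eqref{scale} with $\eps=N\delta\sqrt a$. Then $h=1/N$ and $\Lambda=\lambda/(2a^{3/2}N\delta)$. For any $\eta>0$, we may choose $c,C$ so that \eqref{range} implies $h,\eps,\Lambda\le\eta$. For small $\eta$, Hypothesis~\ref{box} holds for \eqref{scaled}.

Take $\psi$ from Proposition~\ref{primary} on $[H_-/2,\bar w]$. Extend it linearly to $[0,H_-/2]$ with $\psi(0)=0$. Then $\kappa W<\psi(W)<U_s(W)$ for $W>0$. We shoot from the even data in
\[
\mathcal D=\{(U_1,W_1):0\le W_1\le\bar w,\ \psi(W_1)\le U_1\le b\}.
\]
Its boundary consists of four consecutive arcs:
\begin{itemize}
\item $\Sigma_1$, the linear part of the graph of $\psi$;
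\item $\Sigma_2$, the rest of that graph, which consists of primary patterns;
\item $\Sigma_3=\{W_1=\bar w\}\cup\{U_1=b\}$, on which $H=\bar w$;
\item $\Sigma_4=\{W_1=0\}$.
\end{itemize}

On $\Sigma_2$ all the $Q_n$ vanish. We therefore put $s=U_1-\psi(W_1)$ and $q_n=Q_n/s$, extended continuously to $\Sigma_2$ by $q_n=\partial Q_n/\partial U_1$. In this section, regularity and $\nu$ are defined with $q_n$ in place of $Q_n$. This changes nothing for $s>0$, and $\nu$ remains continuous.

\begin{lemma}\label{index}
For small $\eta$, the following hold.
\begin{enumerate}[(i)]
\item $H<H_-$ on $\Sigma_1$.
\item Each datum in $\mathcal D$ with $H_-\le H\le H_+$ is regular, and $|U|\le C$ on $[0,T_m]$.
\item $\nu\le N-1$ if $H=H_-$, and $\nu\ge N+1$ if $H=H_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by contradiction along a sequence with $\eta\to0$, so that the limit system is the model.

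If (i) fails, then by Lemma~\ref{cont} some datum on $\Sigma_1$ has $H=H_-$. These data have $X_0=0$. Proposition~\ref{takeoff} gives $W_1\to H_-$, whereas $W_1\le H_-/2$.

For (ii) and (iii), take data with $H\to\bar H\in[H_-,H_+]$. It suffices to show that a subsequence is regular and bounded, and that $h\nu$ has a limit in $[R_-\sqrt{\bar H},R_+\sqrt{\bar H}]$. Indeed, this limit is then at most $\frac12$ for $\bar H=H_-$, and at least $2$ for $\bar H=H_+$.

In case (b) of Proposition~\ref{takeoff}, the limit at $X_0$ has $e=1$ and $Q^2=\frac43(\bar H^{3/2}-\lim W_1^{3/2})$. In case (a), we have $W_1\to\bar H$ and $U_1\ge\psi(W_1)$, so the limit has $Q=0$ and $e_0\le e\le1$. Unless $e=e_0$, Propositions~\ref{model}(iii) and~\ref{burst} give the claim.

There remains the case $W_1\to\bar H$, $s\to0$. Let $z_n$ and $z_n^*$ be the values of $(E,W,Q)$ at the $n$th zero of $U'$, counted from $T_0=0$, for our solution and for the primary pattern with the same $W_1$. Both sequences start near the zero $z_*$ of $V$. By Lemma~\ref{euler}, both converge to $z_*$, uniformly for $nh\le2\pi/\Omega$. Put $\zeta_n=(z_n-z_n^*)/s$, interpreted as a derivative if $s=0$. The $C^1$ statement in Lemma~\ref{euler} and the mean value theorem give
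\[
\zeta_{n+1}=\zeta_n+h\big(DV(z_*)+o(1)\big)\zeta_n,\qquad \zeta_0\to\big((1-\beta^2)\bar H,0,0\big).
\]
The third component of $\zeta_n$ is $q_n$, and $q_0=0$. By Proposition~\ref{model}(ii), there is $K>0$ such that, uniformly in this range of $n$,
\[
q_n=K\sin(\Omega nh)+o(1),\qquad \frac{q_{n+1}-q_n}h=K\Omega\cos(\Omega nh)+o(1).
\]
Thus the data are regular and $h\nu\to\pi/\Omega$, which lies in the required interval.
\end{proof}

Define $\Psi$ on $\mathcal D$ by $\Psi=-1$ where $H\le H_-$, $\Psi=1$ where $H\ge H_+$, and
\[
\Psi=\max\big(-1,\min(1,\nu-N)\big)\qquad\text{where }H_-\le H\le H_+ .
\]
By Lemmas~\ref{cont} and~\ref{index}, $\Psi$ is continuous. It equals $-1$ on $\Sigma_1$ and $1$ on $\Sigma_3$. If a continuous function on a square has opposite strict signs on two opposite sides, then its zero set contains a compact connected set that meets the other two sides. This is the one-dimensional Leray-Schauder continuation theorem \cite{LS}. So $\{\Psi=0\}$ contains such a set meeting $\Sigma_2$ and $\Sigma_4$. On it $\nu=N$, and hence $U'=W'=0$ at $T_N$. Taking $T_N$ as the half-period and undoing the scaling, we obtain $\mathcal C_N$.

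Members on $\Sigma_2$ are $N$-fold covers of primary patterns, and these patterns lie in $\mathcal T_\delta$. All other members have $s>0$. For them, $W'>0$ on $(0,X_e]$ and at $T_1,\dots,T_{N-1}$. So there is no point of symmetry in $(0,T_N)$, and $2T_N$ is the minimal period. The spikes in $(0,2T_N)$ are the $T_n$ with $n\le N$ odd and their reflections about $T_N$. There are exactly $N$ of them. Since $\kappa H_-\le\max|U|\le C$, this proves (i).

A member on $\Sigma_4$ has $W_1=0$ and $H_-<H<H_+$, so $U_1>0$. Lemma~\ref{est}(i) gives $U_1\le C(h+(h^2\Lambda)^{1/3})$. Multiplying by $\eps$ yields (ii).

For (iii), we have $h\to0$, while $\eps$ and $\Lambda$ converge to limits in $[0,\eta]$. All heights in $[H_-,H_+]$ are admissible for the model, by Proposition~\ref{model}(iii). They remain so for small $\eta$, because $\bar G$ depends continuously on $(\eps,\Lambda)$ up to the loop and is negative at the turning point. Propositions~\ref{takeoff}(b) and~\ref{burst} now give convergence to a singular canard cycle. Here $hU'\to0$ on the saddle segment by interpolation, since $U$ converges uniformly to a continuous function and $h^2U''\to0$. The count of the cycle is $\lim h\nu=1$. When $N\delta\to\rho>0$, this is $R(w_0)=\rho$ in the original variables. \hfill$\Box$

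\section{Proof of Theorem~\ref{thm2}}\label{sec:p2}

We apply Sections~\ref{sec:saddle} and~\ref{sec:burst} directly to \eqref{ode}, with $h=\delta$ and fold data in the rectangle
\[
0\le U_1\le b,\qquad |P_1|\le\bar P .
\]
Here $\bar P$ is so large that solutions with $P_1=\bar P$ leave $\mathcal K$ through $U=b$. By reversibility, the solution for $x<0$ is the mirror image of the forward solution with datum $(U_1,-P_1)$. Write $H^\pm=H(U_1,\pm P_1)$ and $\nu^\pm=\nu(U_1,\pm P_1)$.

The points $(0,0)$, $(0,\bar P)$, $(b,0)$ and $(0,-\bar P)$ cut the boundary of the rectangle into four consecutive arcs. On these arcs we have, in order,
\begin{equation}\label{sides}
H^-=0,\qquad H^+=\bar w,\qquad H^-=\bar w,\qquad H^+=0 .
\end{equation}

Let $J^\pm=[\alpha^\pm,\omega^\pm]$, and let $\varsigma^\pm$ be the sign of $R(\omega^\pm)-R(\alpha^\pm)$. Propositions~\ref{takeoff} and~\ref{burst} apply to any sequence of fold data with $\delta\to0$ and $H\in J^\pm$. So, for small $\delta$, all such data are regular. Moreover, $|\delta\nu-R(H)|<\eta/2$ when $H$ is an endpoint of $J^\pm$.

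Define $\Psi^\pm=-1$ where $H^\pm\le\alpha^\pm$, $\Psi^\pm=1$ where $H^\pm\ge\omega^\pm$, and
\[
\Psi^\pm=\max\big(-1,\min(1,\varsigma^\pm(\nu^\pm-N^\pm))\big)\qquad\text{where }H^\pm\in J^\pm .
\]
Both functions are continuous for small $\delta$. By \eqref{sides}, $\Psi^-$ has opposite signs on one pair of opposite arcs, and $\Psi^+$ has opposite signs on the other pair. The Poincar\'e-Miranda theorem \cite{Mi} states that two such functions have a common zero.

At this zero, $\nu^\pm=N^\pm$. The solution is even about a point $T^+>0$ and a point $-T^-<0$, so it has period $2(T^++T^-)$. The spikes are counted as in Section~\ref{sec:p1}. We have $U_1>0$, since $H^+$ or $H^-$ vanishes on $U_1=0$. In one of the two directions the initial slope is non-negative, so Lemma~\ref{est}(i) gives $U_1\le C\delta^{2/3}$. In particular, $U\to0$ uniformly on the intervals $[0,X_m]$. Convergence to $\Gamma(w_0^\pm)$ now follows from Propositions~\ref{takeoff} and~\ref{burst}, as in Section~\ref{sec:p1}. This proves (i).

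For the remaining parts we need to know that $R$ is not constant.

\begin{proposition}\label{small}
Under the loop condition, every small $w_0>0$ is admissible. As $w_0\to0$, the cycle $\Gamma(w_0)$ converges uniformly to the loop on the center sheet, and $R(w_0)$ has a limit $R_c$. Moreover, $R(w_0)<R_c$ for all small $w_0>0$.
\end{proposition}

The proof is in Appendix~\ref{app:small}. It follows that each interval $(0,w_1)$ contains an interval $J$ as in (i). With $J^+=J^-=J$ and $\eta$ small, there are at least $c/\delta$ choices for each of $N^+$ and $N^-$. The function $w$ vanishes only at $x=0$ and at its images under the symmetries. Between consecutive zeros of $w$, the numbers of spikes are alternately $N^+$ and $N^-$. So the solution determines the unordered pair $\{N^+,N^-\}$, which proves (ii).

For (iii), fix $J^+$ and choose intervals $J_k^-\subset(0,1/k)$ as in (i). For each $k$, there is $\delta_k>0$ such that, for $\delta<\delta_k$, the solution from (i) exists and its two halves are within $1/k$ of cycles with heights in $J^+$ and $J_k^-$. Near take-off, the left half has size $\mathcal O(k^{-1/2})$, by the trapping in Proposition~\ref{burst}. We may assume that $\delta_k$ decreases to $0$, and we use $J_k^-$ for $\delta_{k+1}\le\delta<\delta_k$. By Proposition~\ref{small}, the left halves converge to the loop on the center sheet. Near $x=0$, the limit profile is $u=u_c(\hat w)$ for $x<0$ and $u=u_s(\hat w)$ for $x>0$. Thus $u=\frac12\sqrt\lambda\,x+o(x)$, which is the singular canard that crosses from the center sheet to the saddle sheet. The opposite crossing occurs at $x=-2T^-$. \hfill$\Box$

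\section{Examples}\label{sec:ex}

\subsection{The Brusselator, Gierer-Meinhardt and van der Pol models}

We use the forms of these models, and the signs of $\lambda$, given in \cite{JKV}. Let $V=V_0(U)$ be the activator nullcline in the original variables. Up to a constant factor, $\Phi_c$ is the integral of $g\,V_0'$ along the center sheet, starting from the fold. In each model below, the integrand changes sign exactly once, at the equilibrium. So the loop condition holds as soon as the integral changes sign.

For the Brusselator, $f=A-(B+1)U+U^2V$ and $g=BU-U^2V$, and $\lambda>0$ means $B>1$. The center sheet is $U>2A/(B+1)$, and on it
\[
gV_0'=(A-U)\frac{2A-(B+1)U}{U^3}\sim\frac{B+1}U\qquad\text{as }U\to\infty.
\]
The integral diverges beyond the equilibrium. Hence the loop condition holds for all $A>0$ and $B>1$.

For the Gierer-Meinhardt model, $f=U^2/V-\gamma_1U+\gamma_2$ and $g=U^2-V$, and $\lambda>0$ means $\gamma_2<1$. The center sheet is $U>2\gamma_2/\gamma_1$, with $V_0=U^2/(\gamma_1U-\gamma_2)$. On it,
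\[
gV_0'=(\gamma_1U-\gamma_2-1)V_0V_0'\sim U^2/\gamma_1\qquad\text{as }U\to\infty.
\]
Hence the loop condition holds for all $\gamma_1>0$ and $0<\gamma_2<1$.

For the van der Pol model, $f=V+U-U^3/3$ and $g=\epsilon(\alpha-U)$, with the fold at $U=1$ and center sheet $|U|<1$. Here $\Phi_c$ is a positive multiple of $\int_U^1(s-\alpha)(1-s^2)\,ds$. At $U=-1$, this integral equals $-4\alpha/3$. Hence the loop condition holds for all $0<\alpha<1$.

\subsection{Proof of Proposition~\ref{counter}}

For $\lambda=1$ we have $w''=\frac12(1+u)^2$. So a periodic solution has $u\equiv-1$, and then $w\equiv1$. This proves (i).

For general $\lambda$, we have $u_c=-\sqrt w$ and
\[
\Phi_c(w)=\frac w2\Big(\lambda-\frac23(1+\lambda)\sqrt w+\frac w2\Big).
\]
For $\lambda>0$, the bracket has two simple positive roots in $\sqrt w$ if $2\lambda^2-5\lambda+2>0$. It is positive if $\frac12<\lambda<2$. This gives the loop condition in (iii). A connection to the Turing point from $\lambda>2$ would have to pass through $\lambda=1$, which (i) excludes.

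For (ii), suppose that such a sequence exists. Along a subsequence, $w\to\hat w$ in $C^1_{\rm loc}$ and $u\rightharpoonup\hat u$. Since $u^2-w=\delta^2u''\to0$ in distributions, $u^2\rightharpoonup\hat w$. Hence $\hat u^2\le\hat w$. Thus $\hat w\ge0$, so $\hat w(0)=\hat w'(0)=0$, and
\[
\hat w''=\tfrac12\big(\lambda+(1+\lambda)\hat u+\hat w\big)\ge\Phi_c'(\hat w).
\]
It follows that $\hat w'>0$ for small $x>0$, and that $\frac12(\hat w')^2\ge\Phi_c(\hat w)>0$ for as long as $\hat w$ increases. Therefore $\hat w$ is unbounded, which is a contradiction. \hfill$\Box$

\appendix

\section{The Proof of Proposition~\ref{model}}\label{app:model}

We use the standard Picard-Fuchs method. Here $\Pi=WU-U^3/3$. Let $B=\tau\langle U\rangle$, and let $S$ be the integral of $U$ over the region enclosed by the orbit. Averaging $U_{yy}=U^2-W$ gives $\langle U^2\rangle=W$. Hence
\[
A_E=\tau,\qquad A_W=-B,\qquad S_E=B,\qquad S_W=-W\tau .
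\]
It follows that $\tau_W=-B_E$ and $B_W=-W\tau_E$. By scaling, the operator $\frac32E\partial_E+W\partial_W$ multiplies $A$, $\tau$ and $B$ by $\frac54$, $-\frac14$ and $\frac14$, respectively. At $W=1$, this reads
\[
\tau(e-M)=\tfrac54A,\qquad e\tau_E-B_E=-\tfrac14\tau,\qquad eB_E-\tau_E=\tfrac14B .
\]
Solving these equations, we find
\[
\tau_E=\frac{5A}{16(1-e^2)}>0,\qquad
\partial_E\frac B\tau=\frac14+\frac{(e-M)^2}{4(1-e^2)}>0 .
\]
At the center, $\tau_E$ tends to $5\tau/48>0$. Since $A>0$, we have $e>M(e)$, and so $e_0>0$. The relation $\beta-\beta^3/3=\frac23e_0$, with $|\beta|<1$, gives $\beta>0$. This proves (i).

Write $\bar U(E,W)=\sqrt W\,M(e)$, so that $V=\frac\tau2(Q\bar U,Q,\bar U)$. At $z_*$ we have $\bar U=0$, $\bar U_E>0$ and $\bar U_W=-\frac32e_0M'(e_0)/\sqrt H<0$. The linearization is
\[
\dot\zeta_1=0,\qquad\dot\zeta_2=\tfrac\tau2\zeta_3,\qquad\dot\zeta_3=\tfrac\tau2(\bar U_E\zeta_1+\bar U_W\zeta_2).
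\]
This gives (ii), with $\Omega=\frac\tau2\sqrt{-\bar U_W}$.

For (iii), the area is $W^{5/4}$ times an increasing function of $e$ that vanishes at $e=-1$. So, at constant area, $e$ decreases strictly to $-1$ as $W\to\infty$. The force $\sqrt W\,M(e)$ is initially positive, changes sign once, and tends to $-\infty$. Hence the solution turns.

The force and $1/\tau$ are continuous up to the loop, and the zeros of $Q^2$ as a function of $W$ are simple. So the count $\int2\,dW/(\tau Q)$ is positive and depends continuously on the starting point. As that point tends to $z_*$, the count tends to the half-period $\pi/\Omega$ of the linearization. For $H=1$, compactness now gives $R_\pm$. For general $H$, both $X$ and $1/\tau$ scale like $H^{1/4}$, so the count scales like $\sqrt H$. \hfill$\Box$

\section{The Proof of Proposition~\ref{small}}\label{app:small}

Let $A_0=A_s(w_0)$, which is comparable to $w_0^{5/4}$. The loops grow with $w$ on $(0,\bar w]$, because $F_w<0$. So, for small $w_0$, the closed orbit of area $A_0$ exists for all $w>w_0$ up to a point slightly beyond $w_c$. For such $w$, put $\tilde G=\bar G(w,A_0)$ and $\theta=2/\tau(w,A_0)$. For $w<w_0$, put $\tilde G=G(u_s(w),w)$ and $\theta=0$. Let $G_c$ and $\theta_c$ be the corresponding values at the center, and let $\Phi=\int_0^w\tilde G$. On the cycle, $(w')^2=2\Phi$. Thus
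\[
R(w_0)=\int\frac{\theta\,dw}{\sqrt{2\Phi}},\qquad\text{and we define}\qquad R_c=\int_0^{w_c}\frac{\theta_c\,dw}{\sqrt{2\Phi_c}} .
\]

Fix a small $w_1\in(0,\bar w)$. For $w\le w_1$, the scaling $u=\sqrt w\,U$, $\tilde y=w^{1/4}y$ turns the layer problem into $U_{\tilde y\tilde y}=U^2-1+\mathcal O(\sqrt w)$, and it divides areas by $w^{5/4}$. Periods and averages are smooth functions of the area near a non-degenerate center. Also, by Proposition~\ref{model}(i) and the divergence of the period at the loop, the period is smallest at the center. Hence, for $0<w\le w_1$,
\[
|\tilde G-G_c|\le C\sqrt w\,\min(1,A_0w^{-5/4}),\qquad 0\le\theta\le\theta_c,\qquad cw^{1/4}\le\theta_c\le Cw^{1/4}.
\]
In particular, $|\Phi-\Phi_c|\le CA_0w^{1/4}$. Both $\Phi$ and $\Phi_c$ are comparable to $w$ on this interval, since $G\approx\lambda/2$ there.

Beyond $w_1$, the averaged equation and its initial velocity are $\mathcal O(A_0)$ perturbations, in $C^1$, of those on the center sheet. The turning point $w_c$ is transverse. So $w_0$ is admissible, and the range $w\ge w_1$ contributes $\mathcal O(A_0)$ to $R(w_0)-R_c$. Dominated convergence on $(0,w_1]$ shows that $R(w_0)\to R_c$, and that the cycle converges to the loop. Finally,
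\begin{align*}
R(w_0)-R_c&\le-\int_0^{w_0}\frac{\theta_c\,dw}{\sqrt{2\Phi_c}}+C\int_{w_0}^{w_1}w^{1/4}\,\frac{A_0w^{1/4}}{w^{3/2}}\,dw+CA_0\\
&\le-cw_0^{3/4}+Cw_0^{5/4}|\log w_0| .
\end{align*}
The right-hand side is negative for small $w_0$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{AKN} V.I. Arnold, V.V. Kozlov, A.I. Neishtadt, \emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed., Springer, 2006.
\bibitem{BDHL} C. Brown, G. Derks, P. van Heijster, D.J.B. Lloyd, Analysing transitions from a Turing instability to large periodic patterns in a reaction-diffusion system, \emph{Nonlinearity} 36 (2023), 6839--6878.
\bibitem{CR} M.G. Crandall, P.H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971), 321--340.
\bibitem{FMT} P. Felmer, S. Mart\'inez, K. Tanaka, Highly oscillatory behavior of the activator in the Gierer and Meinhardt system, \emph{Math. Ann.} 340 (2008), 749--773.
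\bibitem{JDKV} R. Jencks, A. Doelman, T.J. Kaper, T. Vo, Stable and unstable spatially-periodic canards created in singular subcritical Turing bifurcations in the Brusselator system, \emph{J. Nonlinear Sci.} 36 (2026), no.~55; arXiv:2509.04835.
\bibitem{JKV} R. Jencks, T.J. Kaper, T. Vo, Singular Turing bifurcations and spatial canard solutions in nonlinear reaction-diffusion systems, arXiv:2609.08969 (2026).
\bibitem{KS} G. Karali, C. Sourdis, Resonance phenomena in a singular perturbation problem in the case of exchange of stabilities, \emph{Comm. Partial Differential Equations} 37 (2012), 1620--1667.
\bibitem{KWW} T. Kolokolnikov, M.J. Ward, J. Wei, Self-replication of mesa patterns in reaction-diffusion systems, \emph{Physica D} 236 (2007), 104--122.
\bibitem{LS} J. Leray, J. Schauder, Topologie et \'equations fonctionnelles, \emph{Ann. Sci. \'Ecole Norm. Sup.} 51 (1934), 45--78.
\bibitem{Mi} C. Miranda, Un'osservazione su un teorema di Brouwer, \emph{Boll. Un. Mat. Ital.} (2) 3 (1940), 5--7.
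\bibitem{T} A.M. Turing, The chemical basis of morphogenesis, \emph{Phil. Trans. R. Soc. London B} 237 (1952), 37--72.
\bibitem{Va} A. Vanderbauwhede, Subharmonic branching in reversible systems, \emph{SIAM J. Math. Anal.} 21 (1990), 954--979.
\bibitem{VDK} T. Vo, A. Doelman, T.J. Kaper, Les Canards de Turing, \emph{SIAM J. Appl. Dyn. Syst.} 24 (2025), 2618--2684.
\end{thebibliography}

\end{document}
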